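\documentclass[amssymb,showpacs,aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath,amstext}
\begin{document}

\title{Perpendicular magnetic anisotropy in nanoclusters
without a critical size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The magnetic anisotropy of CoPt$_3$ clusters is treated analytically
  in a nearest neighbor bond model. Simulations of this model have
  traced perpendicular magnetic anisotropy (PMA) to the cluster
  surface, so that it is lost above a critical size. We obtain the
  surface term in closed form. We then prove that a volume term arises
  when adatoms are captured irreversibly and are selected by the three
  atoms beneath them. For growth at room temperature it is at least
  46~$\mu$eV per atom, while the dipolar cost is below 26~$\mu$eV for
  every shape. The mean anisotropy energy therefore rises linearly with
  cluster size, and there is no critical size. A second bound shows
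  that the volume term persists when lateral neighbors take a limited
  part in the selection.
\end{abstract}

\pacs{81.15.Aa, 68.55.Ac, 75.75.+a}

\maketitle

An alloy grown from the vapor keeps a record of its growing surface.
Buried atoms hardly move, so the pair correlations formed at the
surface remain in the interior, where they need not have the symmetry
of the lattice. In a magnetic alloy, directional pair order of this
kind produces a uniaxial anisotropy \cite{Neel54}.

The effect is of practical interest when it overcomes the dipolar
energy and turns the easy axis normal to the substrate. Such
perpendicular magnetic anisotropy (PMA) occurs in chemically disordered
CoPt$_3$, both in films \cite{Shapiro99} and in clusters on WSe$_2$
\cite{Albrecht01}. In both cases polarized X-ray absorption shows that
Co-Co pairs prefer to lie in the plane \cite{Cross10,Liscio10},
although CoPt$_3$ is an ordering alloy.

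Three lines of theoretical work bear on these findings.
\emph{(i)} Heinrichs, Dieterich and Maass
\cite{HDM05,HDM07,Einax13} simulated cluster growth and found PMA
caused by Pt segregation on flat clusters. For $N$ atoms their
anisotropy energy follows
\begin{equation}
E_{\rm tot}=K_{\rm s}N^{2/3}-K_{\rm dip}N .
\label{old}
\end{equation}
With their most recent values, $K_{\rm s}\simeq285~\mu$eV and
$K_{\rm dip}\simeq5.6~\mu$eV \cite{HDM07}, it never exceeds about
0.11~eV and is negative for $N>1.3\cdot10^5$.
\emph{(ii)} Simulations with nearest neighbor interactions gave either
no anisotropic order in the bulk \cite{Rooney93} or too little to
explain PMA in thick films \cite{HDM07}. A large effect was obtained
numerically with a many-body potential that drives Co to step edges
\cite{Maranville06}.
\emph{(iii)} Growth rules in which a site is occupied according to the
layer below are known to freeze in anisotropic correlations
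\cite{Welberry73,Kim85,Drossel97}. Site selection during growth is also
the classical explanation of noncubic anisotropy in garnets
\cite{Rosencwaig71,Callen71}. Exact results for such rules usually rely
on detailed balance between successive layers, and we know of none that
establishes PMA for an fcc alloy of composition 1:3.

In this Letter we derive the surface term of Eq.~(\ref{old}) and show
that its size limit can be removed without changing the interactions.
For a growth rule of type \emph{(iii)} we prove a lower bound,
Eq.~(\ref{main}), that is proportional to $N$, includes all dipolar
interactions, and holds for every finite cluster without overhangs. The
resulting PMA needs neither segregation nor a flat shape.

We use the energetics of Refs.~\cite{HDM05,HDM07}. The atoms occupy a
set $\Lambda$ of fcc sites with nearest neighbor distance
$a=2.72$~\AA\ and with [111] normal to the substrate. The ordering
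energy is $J=(V_{\rm CoCo}+V_{\rm PtPt}-2V_{\rm CoPt})/4=45$~meV. A
Co-Pt bond at an angle $\vartheta$ to the saturated magnetization
contributes $-A\cos^2\vartheta$ to the energy, and a bond from Co to a
site outside $\Lambda$ contributes $-A_{\rm V}\cos^2\vartheta$. We take
$A=250~\mu$eV and $A_{\rm V}=-67~\mu$eV \cite{HDM07}. These bonds give
the structural part $E_{\rm s}$ of $E_{\rm tot}=E_{\rm s}+E_{\rm dip}$.
The Co-Co bond constant of Refs.~\cite{HDM05,HDM07} is purely dipolar.
We count it in $E_{\rm dip}$, which contains all pairs of moments, with
$1.7\mu_{\rm B}$ on Co and $0.3\mu_{\rm B}$ on Pt. Each anisotropy
energy is the energy for in-plane magnetization, averaged over the
azimuth, minus that for perpendicular magnetization.

Let $\sigma_i=1$ on Co sites and $\sigma_i=0$ on all other sites. Give
out-of-plane bonds the weight $w_{ij}=1$ and in-plane bonds the weight
$w_{ij}=-1$. On turning the magnetization into the plane,
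$\cos^2\vartheta$ goes from $2/3$ to $1/6$ for the former and from $0$
to $1/2$ for the latter. A Co-Pt bond thus adds $Aw_{ij}/2$ to
$E_{\rm s}$. Every site has six bonds of each kind, so
$\sum_jw_{ij}=0$, and
\begin{equation}
E_{\rm s}=-A\sum_{\langle ij\rangle}w_{ij}\sigma_i\sigma_j
-\frac{A-A_{\rm V}}{2}\sum_{i\in\Lambda,\,j\notin\Lambda}
w_{ij}\sigma_i ,
\label{Es}
\end{equation}
where the first sum counts each bond once.

To average this expression, put $\Lambda_1=\Lambda$ and let
$\Lambda_{l+1}$ consist of the sites of $\Lambda_l$ whose twelve
neighbors all lie in $\Lambda_l$. Let $G_l$ be the sum of $w_{ij}$ over
the bonds leaving $\Lambda_l$. Suppose that
$\langle\sigma_i\rangle=c_l$ in the shell
$\Lambda_l\setminus\Lambda_{l+1}$, put $c_0=0$, and denote the
covariance of $\sigma_i$ and $\sigma_j$ by $C_{ij}$. Since
$\sum_jw_{ij}=0$, we may replace
$-2\langle\sigma_i\rangle\langle\sigma_j\rangle$ by
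$(\langle\sigma_i\rangle-\langle\sigma_j\rangle)^2$ in a weighted sum
over all lattice bonds. The bonds leaving $\Lambda_l$ are exactly those
that join shell $l$ to shell $l-1$. Hence
\begin{equation}
\begin{split}
\langle E_{\rm s}\rangle={}&\frac A2\sum_{l\ge1}(c_l-c_{l-1})^2G_l
-\frac{A-A_{\rm V}}2\,c_1G_1\\
&-A\sum_{\langle ij\rangle}w_{ij}C_{ij}
\end{split}
\label{split}
\end{equation}
for any size and shape.

Equation~(\ref{split}) contains the mechanism of Ref.~\cite{HDM05}. An
atom in the top or bottom facet adds $3$ to $G_1$, one in an inclined
\{111\} facet adds $-1$, and one in a \{100\} facet adds $0$. For a
fixed shape bounded by these facets,
$G_l=G_*N^{2/3}+O(N^{1/3})$ at each $l$, with $G_*>0$ for flat
clusters. Assume that $c_l$ is constant beyond a fixed shell $L$, and
that the order is isotropic, with $C_{ij}=C$ on the bonds inside
$\Lambda_L$ and zero elsewhere. The weights of the bonds inside
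$\Lambda_L$ add up to $-G_L/2$. We recover the exponent $2/3$, with
\begin{equation}
K_{\rm s}=\frac{G_*}2\Big\{A\Big[C+\sum_{l\ge1}(c_l-c_{l-1})^2\Big]
-(A-A_{\rm V})c_1\Big\}.
\label{Ks}
\end{equation}
Shape and chemistry thus enter as separate factors. A flat cluster with
a random core of Co content $1/4$ and a Pt-enriched outer shell has
$K_{\rm s}>0$ only if that shell holds more than 96\% Pt. The threshold
is 90\% if the displaced Co is stored in the second shell. A perfect
L1$_2$ core ($C=-1/16$) inside pure Pt gives $K_{\rm s}=0$. None of
these structures has a volume term. For that, the last sum in
Eq.~(\ref{split}) must distinguish the two kinds of bonds throughout
the cluster.

We now specify a growth regime in which it does. Atoms are incorporated
on terraces parallel to the substrate, each on top of three atoms that
we call its supports. We make three assumptions. Adatoms diffuse fast
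compared with their capture by steps or nuclei, and act as a reservoir.
In the transition state for capture, an atom is bound to its supports
but has not yet formed its lateral bonds. Captured atoms stay in place.
The second assumption is compatible with detailed balance for isotropic
bond energies, since the lateral bonds then raise the barrier of the
reverse process. The third neglects that process, as well as edge
diffusion and exchange.

Replacing a Pt support by Co raises the energy of a Co atom relative to
that of a Pt atom by $4J$. The two species compete for a site with a
common rate prefactor, which may depend on time and morphology. A site
with $k$ Co supports therefore receives Co with probability
\begin{equation}
p_k=\frac{zu^k}{1+zu^k},\qquad u=e^{-4J/k_{\rm B}T},
\label{rule}
\end{equation}
where $z$ is set by the ratio of the adatom activities. The
segregation energy $V_{\rm PtPt}-V_{\rm CoCo}$ only rescales $z$. The
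first layer is random with Co content $1/4$. In each further layer,
$z$ takes the constant value for which the mean Co content equals that
of the flux, $1/4$. The final shape $\Lambda$ is prescribed. It is
arbitrary, except that every atom above the first layer has three
supports.

Attach independent uniform variables $U_i\in[0,1]$ to the sites, and
set $\sigma_i=1$ when $U_i$ is less than the Co probability of site
$i$. This realizes the growth process for any order of filling. Each
$\sigma_i$ depends only on the $U$'s in the pyramid of supports below
it. This pyramid lies inside $\Lambda$ and is the same, up to
translation, for all sites of a layer. Thus
$\langle\sigma_i\rangle=1/4$ at every site. The required $z$ exists and
is unique because the mean increases continuously from $0$ to $1$
with $z$.

Since $p_k$ decreases with $k$, induction on the layer shows that a
variable $\sigma_i$ in layer $n$ is nonincreasing in the $U$'s of
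layers $n,n-2,\dots$ and nondecreasing in those of layers
$n-1,n-3,\dots$. Harris' inequality \cite{Harris60,Esary67} states that
two bounded functions of independent variables have nonnegative
covariance if they are monotone in the same direction in each variable.
Consequently, any two increasing functions of the $\sigma_i$ \emph{in
one layer} are nonnegatively correlated. In particular,
\begin{equation}
C_{ij}\ge0\qquad\text{for in-plane bonds.}
\label{par}
\end{equation}
Above the first layer the inequality is strict. In-plane neighbors
$i,j$ share a support $m$. At fixed $U_m$ their covariance is
nonnegative by Harris' inequality, and their conditional means are both
nondecreasing, nonconstant functions of $U_m$. An ordering interaction
thus produces Co \emph{clustering} in the plane, which is the sign
observed in Refs.~\cite{Cross10,Liscio10}.

For out-of-plane bonds we need a quantitative estimate. By positive
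correlation, three supports are all Pt with probability at least
$(3/4)^3$. Hence $1/4=\langle p_k\rangle\ge(3/4)^3p_0$, that is,
$p_0\le16/27$ in every layer and at every temperature. It follows that
\begin{equation}
\frac{p_{k+1}}{p_k}=\frac{u}{1-(1-u)p_k}\le
\rho\equiv\frac{27u}{11+16u}.
\end{equation}
Let $m$ be a support of $i$, let $S$ be the number of Co atoms among
the other two supports, and put
$q_\perp=\langle\sigma_i\sigma_m\rangle$. Both $p_S$ and $p_{S+1}$ are
decreasing functions of the layer that contains $m$. Therefore
\begin{equation}
\begin{split}
4q_\perp&=\langle p_{S+1}|\sigma_m=1\rangle
\le\langle p_{S+1}\rangle\le\rho\langle p_S\rangle\\
&\le\rho\langle p_S|\sigma_m=0\rangle
=\tfrac43\rho\big(\tfrac14-q_\perp\big).
\end{split}
\end{equation}
This gives $q_\perp\le9u/[4(11+25u)]$, or
\begin{equation}
C_{ij}\le-\frac{11(1-u)}{16(11+25u)}
\quad\text{for out-of-plane bonds.}
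\label{perp}
\end{equation}

Let $N_1$ be the number of atoms in the first layer. The cluster
contains $3(N-N_1)$ out-of-plane bonds, so $6N_1$ such bonds leave it
and $G_1\le6N_1$. With all $c_l=1/4$ for $l\geq1$, the first line of
Eq.~(\ref{split}) equals $-(3A-4A_{\rm V})G_1/32$. Inserting
Eqs.~(\ref{par}) and (\ref{perp}) into the second line, we obtain
\begin{equation}
\begin{split}
\langle E_{\rm s}\rangle&\ge K_{\rm v}(N-N_1)-K_1N_1,\\
K_{\rm v}&=\frac{33A}{16}\,\frac{1-u}{11+25u},
\end{split}
\label{Kv}
\end{equation}
where $K_1=3(3A-4A_{\rm V})/16=191~\mu$eV. By the threefold symmetry of
the growth rule, the volume term is uniaxial about the substrate
normal.

It remains to control the dipolar energy, which depends on the chemical
order as well as on the shape. Following Onsager \cite{Onsager39}, we
replace each moment $\mu_i$ by a uniformly magnetized ball of diameter
$a$ and volume $v=\pi a^3/6$. The balls do not overlap, so they
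interact exactly as point dipoles, and their self-energy is isotropic.
For a magnetization $M(\vec r)\,\vec e$ along a unit vector $\vec e$,
the field energy is
\begin{equation}
W=\frac{\mu_0}2\int\frac{d^3Q}{(2\pi)^3}\,|\tilde M(\vec Q)|^2\,
\frac{(\vec e\cdot\vec Q)^2}{Q^2}.
\end{equation}
By Parseval's identity, $0\le W\le(\mu_0/2v)\sum_i\mu_i^2$ for every
$\vec e$. Thus $\langle E_{\rm dip}\rangle\ge-K_{\rm d}N$ for any shape
and any order at composition 1:3, where
$K_{\rm d}=0.79\,\mu_0\mu_{\rm B}^2/2v=25.3~\mu$eV. Together with
Eq.~(\ref{Kv}) this yields our main result,
\begin{equation}
\langle E_{\rm tot}\rangle\ge
(K_{\rm v}-K_{\rm d})N-(K_{\rm v}+K_1)N_1 .
\label{main}
\end{equation}

For growth at 300~K we have $u=9.5\cdot10^{-4}$ and
$K_{\rm v}=46.7~\mu$eV, so that
$\langle E_{\rm tot}\rangle\ge(21.4N-238N_1)~\mu$eV. The surface and
volume terms have the opposite signs to those in Eq.~(\ref{old}). PMA
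holds on average for all clusters whose mean height $N/N_1$ is at least
12 layers, however large they are, and for arbitrarily thick films. A
cluster with $N=10^5$ and $N_1=5000$ has
$\langle E_{\rm tot}\rangle\ge0.95$~eV. This is more than eight times
the maximum of Eq.~(\ref{old}) over all sizes.

The condition $K_{\rm v}>K_{\rm d}$ holds whenever $u\le0.2$. At 300~K
it would therefore suffice for a quarter of the support energy to act
in the transition state. The smaller constant $A=160~\mu$eV of
Ref.~\cite{HDM05} still gives $K_{\rm v}=29.9~\mu$eV. The surface and
volume mechanisms can also be combined. If the finished cluster is
enclosed in Pt, the second sum in Eq.~(\ref{Es}) vanishes, and the term
$-K_1N_1$ in Eq.~(\ref{Kv}) is replaced by the segregation term
$AG_1/32$ of the Co-containing core.

So far lateral neighbors have not influenced the capture. To show that
this idealization is not essential, consider a thick film with periodic
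lateral boundaries that grows layer by layer at constant $z$, with any
order of filling inside a layer. Replace $zu^k$ in Eq.~(\ref{rule}) by
$zu^kg$. Here $g$ is an arbitrary function of the growth history with
$1/R\le g\le1$, and $g=1$ if the site has no Co neighbor in its own
layer yet. Let $P$ be the number of out-of-plane minus in-plane Co-Pt
bonds per atom, as in Ref.~\cite{HDM05}, so that the volume term is
$AP/2$ per atom. We claim that for any $R\ge1$ and $u\le1/(200R)$ the
film has composition 1:3 at some $z<4R$, and that there
\begin{equation}
P\ge\frac1{2R+4}-6Ru .
\label{robust}
\end{equation}
The volume term thus remains positive for any $R$ once the selection by
the supports is strong enough.

Harris' inequality is no longer available, and we count local
configurations instead. All quantities are averaged over sites, bond
directions and layers, and terms of the order of the inverse thickness
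are dropped. Let $x$ be the Co content, $q$ the probability that an
in-plane bond joins two Co atoms, and $f$ the fraction of sites with
$k=0$. Put $p=z/(1+z)$, $r=z/(R+z)$ and $\epsilon=zu$. A site with
$k=0$ receives Co with a probability between $r$ and $p$, and any other
site with a probability of at most $\epsilon$. Hence
$q_\perp\le\epsilon x$ and $P=6(q-q_\perp)\ge6(q-\epsilon x)$.
For $\epsilon<1/5$ we also have
\begin{gather}
1-3x+2q\le f\le1-3x+3q,\label{a}\\
\max\{rf,\;pf-3qR/z\}\le x\le pf+\epsilon(1-f),\label{b}\\
q\ge r^2(1-5\epsilon)(1-p)(1+p-5pf).\label{c}
\end{gather}
Equation~(\ref{a}) is inclusion-exclusion for the three supports, which
are all Co with a probability between $0$ and $q$. In Eq.~(\ref{b})
only the second lower bound needs comment. A site with $k=0$ and $g<1$
creates an in-plane Co-Co bond with probability at least $r$. The
fraction of such sites is therefore at most $3q/r$, and each of them
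loses at most $p-r\le rR/z$ in Co probability.

For Eq.~(\ref{c}), note that two in-plane neighbors have five supports
altogether. If these are all Pt, both neighbors become Co with
probability at least $r^2$. Given the layer below the supports, suppose
that $s$ of the five have $k=0$. All five then become Pt with
probability at least $(1-5\epsilon)(1-p)^s$. For integers $s\ge0$,
Bernoulli's inequality gives $(1-p)^s\ge(1-p)[1-p(s-1)]$. Averaging,
with $\langle s\rangle=5f$, proves Eq.~(\ref{c}).

Now take $z=4R$, so that $r=4/5$ and $\epsilon\le0.02$, and suppose
that $x\le1/4$. Equation~(\ref{b}) gives $f\le5/16$, and then
Eq.~(\ref{c}) gives
$q\ge\frac{16}{25}\cdot\frac9{10}\cdot\frac7{16}(1-p)=0.252(1-p)$.
Equation~(\ref{a}) gives $f\ge x+2q$, which with Eq.~(\ref{b}) implies
$(1-p)f\ge5q/4$. Thus $f\ge0.315>5/16$, a contradiction. So $x>1/4$ at
$z=4R$. As $x$ is continuous in $z$ and vanishes at $z=0$, it equals
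$1/4$ at some $z<4R$.

At $x=1/4$, Eq.~(\ref{a}) yields $1/4\le f\le1/4+3q$. The upper bound
in Eq.~(\ref{b}) then gives $f\ge(1-3\epsilon)/4p$, and hence
\begin{equation}
P\ge\frac1{2z}-\frac{3u}2(2z+1).
\label{P1}
\end{equation}
Inserting $f\le1/4+3q$ into Eq.~(\ref{c}) and solving for $q$ gives
\begin{equation}
P\ge\frac{6-3p/2}{H(z)/(1-5\epsilon)+15p}-\frac{3\epsilon}2 ,
\label{P2}
\end{equation}
where $H(z)=(1+z)(1+R/z)^2$ is convex. For $z\le R$,
Eq.~(\ref{robust}) follows from Eq.~(\ref{P1}). For $R\le z\le4R$, the
values at the endpoints show that $H\le25R/4+2$. The first term of
Eq.~(\ref{P2}) then exceeds $4.5/(7R+18)\ge1/(2R+4)$, which completes
the proof.

Equation~(\ref{robust}) trades accuracy for generality, and the same
inequalities do better at a given $R$. Take $R=3/2$ and $u\le10^{-3}$,
which covers room temperature. At $z=9/2$, the assumption $x\le1/4$
gives $f\le1/3$ by Eq.~(\ref{b}), $q>0.045$ by Eq.~(\ref{c}), and
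$f>0.34$ by Eq.~(\ref{a}). Composition 1:3 is therefore reached at some
$z<9/2$. For $z\le2$, Eq.~(\ref{P1}) gives $P>0.24$. For
$2\le z\le9/2$ we have $H\le88/9$ and $p\le9/11$, and Eq.~(\ref{P2})
gives $P>0.207$. In both cases $AP/2>25.8~\mu{\rm eV}>K_{\rm d}$. Thick
films thus keep their PMA, dipolar energy included, when lateral
neighbors alter the capture odds in any manner by up to a factor $3/2$.

In summary, we have expressed the surface anisotropy of CoPt$_3$
clusters as a product of a shape factor and a chemical factor, and we
have proved that irreversible capture produces a volume anisotropy that
exceeds the dipolar energy. In this regime the optimal and critical
sizes implied by Eq.~(\ref{old}) disappear. The bounds concern ensemble
averages and growth on terraces parallel to the substrate. They do not
cover growth on inclined facets, or the hopping rules of
Refs.~\cite{HDM05,HDM07}, which allow edge diffusion and exchange and
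gave little bulk anisotropy. Nor have we determined the temperature at
which those processes take over. Experiments can tell the two
mechanisms apart by varying the height of the clusters. The surface
term per atom falls off with the inverse height, whereas the volume
term per atom stays above $K_{\rm v}$.

\end{document}
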